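\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}

\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{On unirationality of complete intersections of quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a general complete intersection of $r$ quadrics in $\Cc\Pp^N$ is unirational if $r$ is large and $N\geq 0.303\,r^2$. The classical constructions need $N$ to be about $r^2/2$. We also give an explicit bound for every $r$, which covers, for example, five quadrics in $\Cc\Pp^{13}$ and ten quadrics in $\Cc\Pp^{41}$.
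\end{abstract}

\maketitle

\tableofcontents

\section{Introduction.}\label{intro}
A variety is unirational if it is dominated by a projective space. It goes back to Morin \cite{Mor} and Predonzan \cite{Pre} that a general complete intersection of fixed multidegree is unirational once its dimension is large enough, see \cite{PS} for a modern proof. The problem of how large the dimension has to be is still open. Effective bounds were studied in \cite{Ram}, and for arbitrary smooth hypersurfaces in \cite{HMP,BR}.

\medskip
The problem is open even when all the equations have degree two. Let $X\subset\Pp^N$ be a general complete intersection of $r\geq 3$ quadrics over $\Cc$. It is Fano for $N\geq 2r$, but the classical parametrizations need many more variables.

\begin{itemize}
\item If $N\geq \frac12r(r+1)+r-1$, then $X$ contains a $\Pp^{r-1}$. Projection from it shows that $X$ is rational.

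\item If $N\geq \frac12r^2+r-2$, then $X$ contains a $\Pp^{r-2}$. It is then birational to a quadric bundle over $\Pp^{r-1}$ with a rational multisection, so it is unirational. The best known case is the conic bundle structure on three quadrics in $\Pp^6$, see \cite{Bea}.

\item A point of $X$ gives a fibration into intersections of $r-1$ quadrics, with the exceptional divisor as a multisection. For two quadrics this is the standard proof of unirationality over a nonclosed field, see \cite{CTSSD}. If one iterates it, the number of variables needed is again $\frac12r^2+O(r)$.
\end{itemize}

All three bounds have the leading term $r^2/2$, which is also the leading term of the rationality bound. We are not aware of any result in the literature with a smaller one. The goal of this paper is to show that unirationality sets in substantially earlier.

\begin{remark}
In the opposite direction, a very general intersection of three quadrics in $\Pp^7$ is not stably rational by Hassett, Pirutka and Tschinkel \cite{HPT}. Nicaise and Ottem \cite{NO} proved the same for $r$ quadrics when $4\leq\dim X\leq r+1$. For further cases see Lange and Zhang \cite{LZ} and Ottem \cite{Ott}. These results do not obstruct unirationality.
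\end{remark}

Our construction uses a linear subspace of intermediate dimension. A subspace $\Pp^{k-1}\subset X$ makes $X$ birational to a family of intersections of $r-k$ quadrics over the Grassmannian $\Gr(k,r)$. After a base change to a rational variety, the members of this family acquire a point, or even a large linear subspace, and the procedure can be repeated. With points we get the following explicit statement.

\begin{theorem}{\bf (= Theorem \ref{explicit})}
Let $r\geq2$ and $1\leq k\leq r$. A general complete intersection of $r$ quadrics in $\Cc\Pp^N$ is unirational if
$$
N\geq\max\Big\{\frac{r(k+1)}2+k-1,\ \binom{r+1}2-\binom k2+1\Big\}.
$$
\end{theorem}

The values of $k$ near $1$ and near $r$ recover the constructions listed above, and we make no claim to them. For $k=\lfloor\frac{\sqrt5-1}2r\rfloor$ the bound is $\frac{\sqrt5-1}4r^2+O(r)$, with leading coefficient $0.309\ldots$. With linear subspaces in place of points we can go further. This is our main result.

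\begin{theorem}{\bf (= Theorem \ref{main})}
For all sufficiently large $r$ and all $N\geq0.303\,r^2$, a general complete intersection of $r$ quadrics in $\Cc\Pp^N$ is unirational.
\end{theorem}

We do not determine the true threshold. In particular, we do not know whether it is quadratic in $r$.

\medskip
The paper is organized as follows. In Section \ref{review} we fix notation and recall when $X$ contains a linear subspace of given dimension. Apart from standard dimension theory, this is the only outside result that we use.

\medskip
In Section \ref{reduction} we construct the fibration over the Grassmannian and explain why it saves variables. In Section \ref{step} we turn it into an induction step. We apply this step with points in Section \ref{points} and with linear subspaces in Section \ref{spaces}.

\medskip
Section \ref{examples} contains examples with few quadrics. In Section \ref{remarks} we discuss the limits of the method and some open questions.

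\section{Review of linear subspaces on intersections of quadrics.}\label{review}
In this section we restate our problem in a form suitable for induction. We work over $\Cc$, and $\Pp(V)$ denotes the space of lines in $V$.

\subsection{Quadratic maps.}
Let $V$ and $E$ be vector spaces of dimensions $n=N+1$ and $r$. We think of a system of $r$ quadrics as a quadratic map $Q:V\to E$, and we write
$$
B(x,y)=Q(x+y)-Q(x)-Q(y),\qquad X_Q=\{Q=0\}\subset\Pp(V).
$$
If $\Lambda\subset V$ and $F\subset E$ are subspaces with $Q(\Lambda)\subset F$, then $B(\Lambda,\Lambda)\subset F$.

\medskip
We need the following special case of a theorem of Debarre and Manivel.

\begin{theorem}\label{DM}(\cite[Th\'eor\`eme 2.1]{DM})
If $k(n-k)\geq r\binom{k+1}2$ and $N\geq2(k-1)+r$, then a general complete intersection of $r$ quadrics in $\Pp^N$ contains a linear subspace $\Pp^{k-1}$.
\end{theorem}

The first inequality can be written as
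\begin{equation}\label{exist}
N\geq\frac{r(k+1)}2+k-1.
\end{equation}
For $r\geq2$ it implies the second one.

\subsection{Good triples.}
Let $1\leq k\leq r$ and $k<n$. Fix a subspace $\Lambda\subset V$ of dimension $k$. We denote by $S=S(r,k,n)$ the vector space of quadratic maps $Q:V\to E$ with $Q(\Lambda)=0$, and we set
$$
\cX=\cX(r,k,n)=\{(Q,[x])\in S\times\Pp(V)\mid x\notin\Lambda,\ Q(x)=0\}.
$$
We will often use the following fact, which is clear in a suitable basis.

\begin{lemma}\label{free}
Let $\Lambda'\subset V$ be a subspace and let $y\notin\Lambda'$. Among the quadratic maps with $Q(\Lambda')=0$, the vector $Q(y)\in E$ and the linear map $B(y,-):\Lambda'\to E$ can be prescribed arbitrarily.
\end{lemma}

In particular, $\cX$ is a vector bundle over $\Pp(V)\setminus\Pp(\Lambda)$, so it is irreducible.

\begin{definition}
We call the triple $(r,k,n)$ \emph{good} if, for some $m$, there is a dominant rational map $S\times\Aa^m\dashrightarrow\cX$ that commutes with the projections to $S$.
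\end{definition}

\begin{lemma}\label{spread}
Let $Z\to T$ be a morphism of irreducible varieties and let $\varphi:T\times\Aa^m\dashrightarrow Z$ be a dominant rational map over $T$. For all $t$ in a dense open subset of $T$, the map $\varphi$ restricts to a rational map $\Aa^m\dashrightarrow Z_t$ with dense image.
\end{lemma}

\begin{proof}
The domain of $\varphi$ meets $\{t\}\times\Aa^m$ for general $t$. The image of $\varphi$ contains a dense open set $Z^0$. A general fiber of $Z\setminus Z^0\to T$ is empty or has dimension less than $\dim Z-\dim T$, while every component of $Z_t$ has at least this dimension. Hence $Z^0\cap Z_t$ is dense in $Z_t$.
\end{proof}

\begin{proposition}\label{togeneral}
Suppose that $r\geq2$, that $(r,k,N+1)$ is good, and that \eqref{exist} holds. Then a general complete intersection of $r$ quadrics in $\Pp^N$ of positive dimension is unirational.
\end{proposition}

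\begin{proof}
By Lemma \ref{spread} there is a dense open subset $S^0\subset S$ such that $X_Q\setminus\Pp(\Lambda)$ is nonempty and unirational for $Q\in S^0$. By Theorem \ref{DM} the set $\GL(V)\cdot S$ is dense in the space of all quadratic maps. Thus $\GL(V)\cdot S^0$ is dense and constructible, so it contains a dense open set. It remains to note that a general $X_Q$ of positive dimension is irreducible.
\end{proof}

The induction starts from the classical projection.

\begin{lemma}\label{base}
The triple $(r,r,n)$ is good for all $n>r$.
\end{lemma}

\begin{proof}
By Lemma \ref{free}, the map $B(y,-):\Lambda\to E$ is invertible for general $(Q,[y])\in S\times\Pp(V/\Lambda)$. There is then exactly one $a\in\Lambda$ with $Q(y+a)=Q(y)+B(y,a)=0$. Thus $\cX\to S\times\Pp(V/\Lambda)$ is birational.
\end{proof}

\section{The underlying idea: trading quadrics for linear equations.}\label{reduction}
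The goal of this section is to describe what remains of the above projection when $k<r$. We will use the notation
\begin{equation}\label{numbers}
j=r-k,\qquad n'=n-k-kj,\qquad G=\Gr(k,E),
\end{equation}
where $G$ parametrizes $k$-dimensional subspaces $F\subset E$.

\medskip
For $(Q,F)\in S\times G$ consider the subspace
$$
\Pi=\Pi(Q,F)=\{y\in V\mid B(y,\Lambda)\subset F\}.
$$
It contains $\Lambda$, and $\Pi/\Lambda$ is the kernel of the linear map
\begin{equation}\label{lin}
V/\Lambda\to\Hom(\Lambda,E/F).
\end{equation}
Therefore $\dim\Pi/\Lambda\geq n'$, with equality exactly when \eqref{lin} is surjective. For $y\in\Pi$ and $a\in\Lambda$ we have $Q(y+a)-Q(y)=B(y,a)\in F$.

\begin{definition}
The \emph{reduction} of $Q$ at $F$ is the induced quadratic map
$$
\overline Q_F:\Pi/\Lambda\to E/F.
$$
It is a system of $j$ quadrics.
\end{definition}

\begin{remark}
For $j=1$ the Grassmannian $G$ is the linear system of quadrics through $X_Q$. The construction is then the hyperbolic reduction of this family of quadrics, as used in \cite{Bea,ABB,KS}. We apply it to $j$ members of the linear system at once.
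\end{remark}

The zero loci of the reductions form the variety
$$
\cY=\{(Q,F,[y])\in S\times G\times\Pp(V/\Lambda)\mid B(y,\Lambda)\subset F,\ Q(y)\in F\}.
$$

\begin{proposition}\label{bir}
The variety $\cY$ is irreducible and is birational to $\cX$ over $S$.
\end{proposition}

\begin{proof}
By Lemma \ref{free}, $\cY$ is a vector bundle over $G\times\Pp(V/\Lambda)$, and $B(y,-):\Lambda\to F$ is invertible on a nonempty open subset of $\cY$. On this subset there is exactly one $a\in\Lambda$ with $Q(y)+B(y,a)=0$, and we send $(Q,F,[y])$ to $(Q,[y+a])$. This is an isomorphism onto the open subset of $\cX$ where $B(x,-):\Lambda\to E$ is injective. The inverse sends $(Q,[x])$ to $(Q,B(x,\Lambda),[x\bmod\Lambda])$.
\end{proof}

Let us explain where the gain comes from. Removing $k$ quadrics in one step costs $k+k(r-k)$ variables. Removing them one at a time costs $r+(r-1)+\cdots+(r-k+1)$ variables, which is more by $\binom k2$. So a large $\Lambda$ makes the reduction cheaper, while \eqref{exist} says that it is more expensive to find. The best choice of $k$ balances these two costs.

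\section{The induction step.}\label{step}
To repeat the construction we need a linear subspace on the reduction $\overline Q_F$. We will obtain it after a base change. In this section we list the properties that the base change must have. We keep the notation \eqref{numbers}, with $k<r$.

\begin{definition}\label{family}
Let $1\leq l\leq j$. Let $H$ be an irreducible variety with a morphism $h\mapsto(F_h,\Lambda_h)$ to the variety of pairs of subspaces
$$
F_h\in G,\qquad\Lambda\subset\Lambda_h\subset V,\qquad\dim\Lambda_h=k+l.
$$
A vector subbundle $\cP$ of the trivial bundle $S\times H\to H$ is called an \emph{$l$-family} if the following conditions hold.
\begin{enumerate}
\item Every $Q\in\cP_h$ satisfies $Q(\Lambda_h)\subset F_h$.
\item Every quadratic map with $Q(\Lambda_h)=0$ lies in $\cP_h$.
\item The map $\cP\to S\times G$ given by $(Q,h)\mapsto(Q,F_h)$ is surjective.
\item The variety $\cP$ is birational over $S$ to $S\times\Aa^m$ for some $m$.
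\end{enumerate}
\end{definition}

By the first condition, $\Lambda_h/\Lambda$ is an $l$-dimensional subspace of $\Pi(Q,F_h)/\Lambda$ on which the reduction vanishes.

\begin{proposition}\label{induct}
Suppose that an $l$-family exists, that $n'>j+l$, and that $(j,l,n')$ is good. Then $(r,k,n)$ is good.
\end{proposition}

\begin{proof}
Consider the fiber product
$$
\cW=\cP\times_{S\times G}\cY\subset\cP\times\Pp(V/\Lambda),
$$
and let $\cZ\subset\cW$ be the open subset where $y\notin\Lambda_h$. We will show that $\cZ$ dominates $\cY$, and then we will parametrize $\cZ$.

\medskip
Fix $h$ and $y\notin\Lambda_h$. The requirements $B(y,\Lambda)\subset F_h$ and $Q(y)\in F_h$ are $kj+j$ linear conditions on $Q\in\cP_h$. They are independent by condition (2) and Lemma \ref{free}. Hence $\cZ$ is a vector bundle over a nonempty open subset of $H\times\Pp(V/\Lambda)$, so it is irreducible.

\medskip
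The set $\cW$ is locally cut out by $kj+j$ equations in the irreducible variety $\cP\times\Pp(V/\Lambda)$. So each of its components has dimension at least $\dim\cP+n'-j-1$. The complement $\cW\setminus\cZ$ has dimension $\dim\cP+l-1$, which is smaller. Thus $\cZ$ is dense in $\cW$. The map $\cW\to\cY$ is surjective by condition (3), so $\cZ\to\cY$ is dominant.

\medskip
Let $\cP^0\subset\cP$ be the open subset where \eqref{lin} is surjective for $F=F_h$. Over $\cP^0$ the spaces $\Lambda_h/\Lambda\subset\Pi/\Lambda$ and $E/F_h$ form vector bundles of ranks $l$, $n'$ and $j$. Let $\widetilde\cP\to\cP^0$ parametrize identifications of them with $\Cc^l\subset\Cc^{n'}$ and $\Cc^j$. This is a Zariski locally trivial fibration with irreducible rational fibers. The reduction defines a morphism
$$
\mu:\widetilde\cP\to S'=S(j,l,n').
$$

We claim that $\mu$ is surjective, so that in particular $\cP^0$ is nonempty. Take any $h\in H$ and choose decompositions
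$$
V=\Lambda\oplus V'\oplus V'',\qquad E=F_h\oplus E'
$$
with $\dim V'=n'$, $\dim V''=kj$ and $\Lambda_h\subset\Lambda\oplus V'$. Identify $V''$ with $\Hom(\Lambda,E')$. Given a quadratic map $Q':V'\to E'$ that vanishes on $\Lambda_h\cap V'$, define
$$
Q(a+v'+v'')=Q'(v')+v''(a).
$$
Then $Q(\Lambda_h)=0$, so $Q\in\cP_h$ by condition (2). We have $\Pi(Q,F_h)=\Lambda\oplus V'$, and the reduction of $Q$ is $Q'$. This proves the claim.

\medskip
By construction there is an identification
$$
\widetilde\cZ:=\cZ\times_\cP\widetilde\cP=\widetilde\cP\times_{S'}\cX(j,l,n').
$$
Since $(j,l,n')$ is good, Lemma \ref{spread} gives a rational map $S'\times\Aa^{m'}\dashrightarrow\cX(j,l,n')$ that is defined and dominant on each fiber over a dense open subset of $S'$. The preimage of this subset under $\mu$ is nonempty. So $\widetilde\cZ$ is nonempty, and therefore it is irreducible and dominates $\cZ$. Pulling back by $\mu$, we obtain a dominant rational map $\widetilde\cP\times\Aa^{m'}\dashrightarrow\widetilde\cZ$ over $\widetilde\cP$.

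\medskip
Together with Proposition \ref{bir}, this gives a chain of dominant rational maps over $S$
$$
\widetilde\cP\times\Aa^{m'}\dashrightarrow\widetilde\cZ\to\cZ\to\cY\dashrightarrow\cX.
$$
By condition (4), its first term is birational over $S$ to the product of $S$ and an affine space.
\end{proof}

\begin{remark}\label{homog}
In our applications $H$ is a homogeneous space for the group of pairs $(g,g')\in\GL(V)\times\GL(E)$ with $g\Lambda=\Lambda$. An invariant closed subset of $S\times H$ whose fibers over $H$ are linear subspaces is then automatically a vector subbundle. In particular, it is irreducible.
\end{remark}

\section{Points on the reductions and an explicit bound.}\label{points}
In this section we treat the case $l=1$. As in the classical constructions, the base change comes from the exceptional divisor of the blowup of $X_Q$ along $\Pp(\Lambda)$.

\begin{proposition}\label{onefamily}
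If $k<r$ and $n'\geq j+2$, then a $1$-family exists.
\end{proposition}

\begin{proof}
Let $H=\Pp(\Lambda)\times\Pp(V/\Lambda)\times G$. For $h=([a],[v],F)$ we set $F_h=F$, $\Lambda_h=\Lambda+\Cc v$ and
$$
\cP_h=\{Q\in S\mid B(v,a)=0,\ Q(\Lambda_h)\subset F\}.
$$
These spaces form a vector bundle by Remark \ref{homog}. Conditions (1) and (2) are clear.

\medskip
To check (3), fix $(Q,F)$. The projective space $\Pp(\Pi/\Lambda)$ has dimension at least $j+1$. On it we impose the $j$ quadratic equations $\overline Q_F(v)=0$ and one equation of degree $k$,
$$
\det\big(B(v,-):\Lambda\to F\big)=0.
$$
These $j+1$ equations have a common solution $[v]$. Take a nonzero $a$ in the kernel of $B(v,-)$ on $\Lambda$. Then $Q\in\cP_h$ for $h=([a],[v],F)$.

\medskip
To check (4), consider
$$
\cT=\{(Q,[a],[v])\in S\times\Pp(\Lambda)\times\Pp(V/\Lambda)\mid B(v,a)=0\}.
$$
It is irreducible by Remark \ref{homog}. Its fibers over $S\times\Pp(\Lambda)$ are projective spaces, and they are nonempty because $n-k=n'+kj>j+k=r$. So $\cT$ is birational to a projective bundle over an open subset of $S\times\Pp(\Lambda)$.

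\medskip
At a point of $\cT$, the span of $Q(\Lambda+\Cc v)$ is $B(v,\Lambda)+\Cc Q(v)$. It has dimension at most $k$. By Lemma \ref{free} the dimension is exactly $k$ on a nonempty open subset, and there $F$ must be equal to this span. Hence $\cP\to\cT$ is birational.
\end{proof}

\begin{proposition}\label{goodexplicit}
If $1\leq k\leq r$ and $n\geq\binom{r+1}2-\binom k2+2$, then $(r,k,n)$ is good.
\end{proposition}

\begin{proof}
We use induction on $r$. For $k=r$, which includes the case $r=1$, we apply Lemma \ref{base}. Suppose that $k<r$. In view of the identity
$$
\binom{r+1}2-\binom k2=k+kj+\binom{j+1}2,
$$
the assumption reads $n'\geq\binom{j+1}2+2$. So $(j,1,n')$ is good by induction, and $n'\geq j+2$. We conclude by Propositions \ref{onefamily} and \ref{induct}.
\end{proof}

\begin{theorem}\label{explicit}
Let $r\geq2$ and $1\leq k\leq r$. A general complete intersection of $r$ quadrics in $\Cc\Pp^N$ is unirational if
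$$
N\geq\max\Big\{\frac{r(k+1)}2+k-1,\ \binom{r+1}2-\binom k2+1\Big\}.
$$
\end{theorem}

\begin{proof}
Combine Propositions \ref{goodexplicit} and \ref{togeneral}.
\end{proof}

\section{Generalization to linear subspaces on the reductions.}\label{spaces}
The proof of Theorem \ref{explicit} saves variables only at the first step. The goal of this section is to produce large linear subspaces on the reductions, so that the later steps save variables as well. We add one vector at a time. The new vector $v$ is subject only to linear conditions, and we enlarge the subspace of $E$ so that it contains $Q(v)$.

\begin{proposition}\label{lfamily}
Let $k<r$ and $1\leq l\leq\min(k,j)$. Suppose that
\begin{equation}\label{room}
n+1\geq(k+i+1)(j+l-i+1)\qquad\text{for all }0\leq i<l.
\end{equation}
Then an $l$-family exists and $n'>j+l$. Consequently, if $(j,l,n')$ is good, then so is $(r,k,n)$.
\end{proposition}

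\begin{proof}
For $0\leq s\leq l$ let $H_s$ be the variety of pairs of flags
$$
F_0\subset\cdots\subset F_s\subset E,\qquad\Lambda=\Lambda_0\subset\cdots\subset\Lambda_s\subset V
$$
with $\dim F_i=k-l+i$ and $\dim\Lambda_i=k+i$. Define $\cP_s\subset S\times H_s$ by the conditions
\begin{equation}\label{flags}
B(\Lambda_{i+1},\Lambda_i)\subset F_i,\qquad Q(\Lambda_{i+1})\subset F_{i+1}\qquad\text{for }0\leq i<s.
\end{equation}
By Remark \ref{homog}, each $\cP_s$ is a vector bundle over $H_s$. We claim that $\cP=\cP_l$ is an $l$-family, with $F_h=F_l$ and $\Lambda_h=\Lambda_l$. Conditions (1) and (2) follow at once from \eqref{flags}. We have $\cP_0=S\times\Gr(k-l,E)$, and we now study the passage from $\cP_i$ to $\cP_{i+1}$.

\medskip
Fix a point of $\cP_i$ with $i<l$. Since $Q(\Lambda_i)\subset F_i$, the subspace
$$
K_i=\{v\in V/\Lambda_i\mid B(v,\Lambda_i)\subset F_i\}
$$
is well defined, and $Q$ induces a quadratic map $K_i\to E/F_i$. The target has dimension $j+l-i$. By \eqref{room},
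\begin{equation}\label{kernel}
\dim K_i\geq n-(k+i)-(k+i)(j+l-i)\geq j+l-i.
\end{equation}
To lift our point to $\cP_{i+1}$ is the same as to choose $[v]\in\Pp(K_i)$ and a subspace $F_{i+1}\supset F_i$, of dimension one greater, that contains $Q(v)$.

\medskip
To check (3), fix $(Q,F)$ and choose any flag $F_0\subset\cdots\subset F_l=F$. At step $i$, the condition $Q(v)\in F_{i+1}$ consists of $j+l-i-1$ quadratic equations on $K_i$. By \eqref{kernel} they have a nonzero solution. So the subspaces $\Lambda_1,\ldots,\Lambda_l$ can be found one after another.

\medskip
To check (4), let $\cT_i$ be the variety of pairs that consist of a point of $\cP_i$ and a point $[v]\in\Pp(K_i)$. It is a vector bundle over the variety of flags $(F_0,\ldots,F_i;\Lambda_0,\ldots,\Lambda_{i+1})$ by Remark \ref{homog}, so it is irreducible. By \eqref{kernel} it surjects onto $\cP_i$. Hence it is birational to a projective bundle over the open subset of $\cP_i$ where $\dim K_i$ is minimal. By Lemma \ref{free} we have $Q(v)\notin F_i$ on a nonempty open subset of $\cT_i$. There we must take $F_{i+1}=F_i+\Cc Q(v)$, so $\cP_{i+1}\to\cT_i$ is birational. Condition (4) follows by induction on $i$.

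\medskip
Finally, \eqref{room} for $i=l-1$ gives $n'\geq k+lj+2l-1>j+l$. The last assertion now follows from Proposition \ref{induct}.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
For all sufficiently large $r$ and all $N\geq0.303\,r^2$, a general complete intersection of $r$ quadrics in $\Cc\Pp^N$ is unirational.
\end{theorem}

\begin{proof}
Set $u=r/200$, so that $N\geq12120\,u^2$. Let $k_s=\lfloor\kappa_su\rfloor$, where
$$
(\kappa_1,\ldots,\kappa_5)=(121,21,21,14,9).
$$
Starting from $r_0=r$ and $n_0=N+1$, define
$$
r_s=r_{s-1}-k_s,\qquad n_s=n_{s-1}-k_s-k_sr_s\qquad\text{for }1\leq s\leq4.
$$
Then $r_s=\rho_su+O(1)$ and $n_s\geq c_su^2-O(u)$, with absolute implied constants, where $\rho_s=\rho_{s-1}-\kappa_s$ and $c_s=c_{s-1}-\kappa_s\rho_s$. The values are as follows.
$$
\begin{array}{c|ccccc}
s&0&1&2&3&4\\ \hline
\rho_s&200&79&58&37&23\\
c_s&12120&2561&1343&566&244
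\end{array}
$$

We show by descending induction that $(r_s,k_{s+1},n_s)$ is good when $r$ is large. For $s=4$ this follows from Proposition \ref{goodexplicit}, since
$$
\tfrac12(23^2-9^2)=224<244=c_4.
$$
For $s=4,3,2,1$ we apply Proposition \ref{lfamily} to the triple $(r_{s-1},k_s,n_{s-1})$ with $l=k_{s+1}$. Here $j=r_s$ and $n'=n_s$, and $1\leq l\leq\min(k_s,r_s)$ for large $r$. Condition \eqref{room} holds for large $r$ provided that
$$
(\kappa_s+x)(\rho_s+\kappa_{s+1}-x)<c_{s-1}\qquad\text{for all }0\leq x\leq\kappa_{s+1}.
$$
For $s=1,2,3,4$ these inequalities are
$$
\begin{aligned}
(121+x)(100-x)&\leq12100<12120,\\
(21+x)(79-x)&\leq2500<2561,\\
(21+x)(51-x)&\leq1296<1343,\\
(14+x)(32-x)&\leq529<566.
\end{aligned}
$$
The first holds because its left side decreases for $x\geq0$. The others follow from the inequality of arithmetic and geometric means.

\medskip
Thus $(r,k_1,N+1)$ is good. For $k=k_1$ the right side of \eqref{exist} is $12100\,u^2+O(u)$, which is less than $N$ for large $r$. Proposition \ref{togeneral} finishes the proof.
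\end{proof}

\section{Examples.}\label{examples}
We now look at what Theorem \ref{explicit} says for small $r$.

\subsection{Example: five quadrics in $\Cc\Pp^{13}$.}
A general such $X$ has dimension $8$. It contains planes by Theorem \ref{DM}. It contains no $\Pp^3$, since $\dim\Gr(4,14)=40$ and containing a given $\Pp^3$ imposes $50$ conditions on $Q$. So the quadric bundle construction from Section \ref{intro} is not available. We take $k=3$, which gives $j=2$ and $n'=5$. Then $X$ is birational to a fibration into quartic del Pezzo surfaces over the sixfold $\Gr(3,5)$. The exceptional divisor over the plane is a rational multisection, and $X$ is unirational.

\subsection{Example: eight quadrics in $\Cc\Pp^{28}$.}
We take $k=5$, for which \eqref{exist} is an equality. Then $X$ has dimension $20$ and is birational to a family of intersections of three quadrics in $\Pp^8$ over $\Gr(5,8)$. Two more reductions, each with $k=1$, lead to a quadric surface with a point.

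\subsection{Comparison of the bounds.}
The table lists the smallest $N$ allowed by Theorem \ref{explicit} for several choices of $k$. The first row is the rationality bound. The next two correspond to the quadric bundle and to the iteration that starts from a line.
$$
\begin{array}{l|ccccccccc}
r&3&4&5&6&7&8&9&10&20\\ \hline
k=r&8&13&19&26&34&43&53&64&229\\
k=r-1&6&10&16&22&30&38&48&58&218\\
k=2&6&10&15&21&28&36&45&55&210\\ \hline
\text{best }k&6&10&13&18&23&28&36&41&145
\end{array}
$$
The last row is attained for $k=2,2,3,4,4,5,5,6,12$ respectively.

\section{Concluding remarks and open questions.}\label{remarks}
There is still a wide gap between the Fano range $N\geq2r$ and the range of Theorem \ref{main}.

\begin{remark}
We have not fully optimized the constant $0.303$, but iterating our reductions cannot bring it below $1/4$. If they use subspaces of dimensions $k_1\geq k_2\geq\cdots$ with $\sum k_s=r$, then they consume at least
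$$
\frac12\Big(r^2-\sum_sk_s^2\Big)\geq\frac12r(r-k_1)
$$
variables. On the other hand, \eqref{exist} requires at least $\frac12rk_1$ variables. A bound of the form $o(r^2)$ would need a different idea.
\end{remark}

\begin{remark}
Our proof applies to general complete intersections. It would be interesting to know whether the same bounds hold for all smooth ones, in the spirit of \cite{HMP,BR}.
\end{remark}

\begin{remark}
We do not know whether a very general intersection of $r$ quadrics is stably rational when $r$ is large and $0.303\,r^2\leq N\leq\frac12r^2$. By Theorem \ref{main}, a negative answer would give unirational varieties that are not stably rational.
\end{remark}

\end{document}
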